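\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\mob}{mob}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title{The Radius of Meromorphy of Dynamical Zeta Functions for Spin Chains}
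\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the dynamical zeta function of a spin chain with an Ising type
interaction is meromorphic for $|z|<Re^{-P}$, where $P$ is the pressure and
$R$ is the radius of meromorphy of the generating function of the couplings.
No Schatten class condition is needed. For the Ising chain with real,
exponentially decaying couplings this radius is exact at every real inverse
temperature $\beta\neq0$. For chains of vector spins with summable couplings
we determine all interactions whose zeta function is meromorphic in the whole
plane for every $\beta$.
\end{abstract}

\section*{Introduction}

Following Ruelle \cite{Ru76}, one attaches to a sequence of partition
functions $Z_n$ the \textit{dynamical zeta function}
\[
\zeta(z):=\exp\Big(\sum_{n=1}^\infty\frac{z^n}{n}\,Z_n\Big).
\]
Its zeros and poles give an asymptotic expansion of $Z_n$ in exponentials.
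The accuracy of this expansion is set by the \textit{radius of meromorphy} of
$\zeta$, the radius of the largest disc about $0$ to which $\zeta$ extends
meromorphically. Our aim is to compute this radius for spin chains with
two-body interactions.

Let $(F,\nu)$ be a finite measure space. Let $q:F\to\C$ and
$\A,\Phi_1,\Phi_2,\ldots:F\times F\to\C$ be bounded and measurable, with
$\sum_k\|\Phi_k\|<\infty$ in the supremum norm. Usually $\A$ is a transition
matrix with values in $\{0,1\}$, but we do not require this. We extend a word
$x=(x_1,\ldots,x_n)\in F^n$ periodically and set
\[
\A(x):=\prod_{i=1}^{n-1}\A(x_i,x_{i+1}),\qquad
H_n(x):=\sum_{i=1}^n\Big(q(x_i)+\sum_{k=1}^\infty\Phi_k(x_i,x_{i+k})\Big),
\]
\[
Z_n:=\int_{F^n}\A(x)\A(x_n,x_1)\,e^{H_n(x)}\,d\nu^n,\qquad
\mu:=\limsup_{n\to\infty}\Big(\int_{F^n}|\A(x)|\,e^{\re H_n(x)}\,d\nu^n\Big)^{1/n}.
\]
Thus $\log\mu$ is the pressure of the real part of the interaction. The basic
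case is $\Phi_k=\beta\,d(k)\,r$, with an inverse temperature $\beta$, a
distance function $d\in\ell^1$, and a kernel $r$. The kernel is of
\textit{Ising type} if it is a finite sum of products $s(x)t(y)$ of bounded
measurable functions. We write $R_0$ for the radius of convergence and $R$
for the radius of meromorphy of
\[
D(w):=\sum_{k=1}^\infty d(k)\,w^k.
\]

Two kinds of continuation theorems are known. For mixing subshifts over a
finite alphabet, the work of Pollicott \cite{P86} and Haydn \cite{Ha90} on
H\"older potentials continues $\zeta$ to $|z|<R_0/\mu$. This is the whole plane
only if $d$ decays superexponentially; see also \cite{N20} for that case. The
method of Mayer \cite{M80}, \cite{HM02} reaches the whole plane for certain
exponentially decaying $d$. Its most general form known to us is due to
Hilgert and Rilke \cite[Cor.~2.2, Thm.~6.2]{HR07}. They require $r$ to be of
Ising type and $d(k)=\langle B^{k-1}v|v'\rangle$, where $B$ lies in a Schatten
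class and has spectral radius less than one. In the opposite direction, there
are specially constructed many-body potentials whose zeta functions have
non-polar singularities, see \cite{Ga76}, \cite{PP90}, \cite{J17}.

We prove that for $r$ of Ising type $\zeta$ is meromorphic in
\[
|z|<R/\mu
\]
(Theorem~\ref{thm-cont}, which covers more general $\Phi_k$). So $R$ replaces
$R_0$ in Haydn's disc, and in the theorem of Hilgert and Rilke the operator $B$
may be any compact operator on a Banach space with spectral radius less than
one (Corollary~\ref{cor-op}).

We then show that nothing more is true. Here we consider the full shift with
$r(x,y)=x\cdot y$, where the spins lie in a compact subset of a real Hilbert
space. Suppose that $r$ is of Ising type and that $d$ is real and decays
exponentially. Then the radius of meromorphy of $\zeta$ \textit{equals} $R/\mu$
for all real $\beta$ outside a discrete set, and for \textit{every} real
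$\beta\neq0$ if the spins are scalar (Theorem~\ref{thm-exact}). For arbitrary
$d\in\ell^1$, the zeta function is meromorphic on $\C$ for all $\beta$ if and
only if either $D$ is entire, or $D$ is meromorphic on $\C$ and $r$ is of Ising
type (Theorem~\ref{thm-class}).

We treat finitely many poles of $D$ with the Fock space operators of
\cite{HR07} and expand the rest of the interaction in diagrams. Cutting a
diagram where no bond passes is the usual renewal decomposition, familiar from
Ornstein--Zernike theory \cite{CIV03}. It gives the continuation theorem. For
the converse we also cut where exactly one bond passes, in the spirit of
Faddeev's equations in few-body scattering. The result is a Fredholm
determinant in which the singularities of $D$ appear explicitly. That a single
long bond can dominate is known for two-point functions under the name of
saturation \cite{AIOV21}.

Section~\ref{sec-det} collects the operator theory we need, and
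Section~\ref{sec-cont} proves the continuation theorem. The second determinant
is constructed in Section~\ref{sec-formula} and used in Section~\ref{sec-exact}
to find the exact radius. Section~\ref{sec-class} contains the classification
and examples.

\section{Determinants and Composition Operators}\label{sec-det}

We write $\Scal_1$ and $\Scal_2$ for the trace class and the Hilbert--Schmidt
class, $\|\cdot\|_1$ for the trace norm, and $\rho$ for the spectral radius.
The following facts can be found in \cite{S77}. For $p=1,2$ the regularized
determinant $\det_p(1-T)$ is an entire function of $T\in\Scal_p$. It vanishes
exactly when $1-T$ is not invertible, and it equals
$\exp(-\sum_{n\ge p}\frac1n\trace T^n)$ for small $T$. For $\det=\det_1$, the
function $\det(1-T)(1-T)^{-1}$ extends to an entire function on $\Scal_1$. We
record two standard consequences.

\begin{Lemma}\label{lem-det}
\begin{enumerate}
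\item Let $K(z)\in\Scal_1$ be holomorphic and let $\det(1-K(z))$ have a simple
zero at $z_0$. Then $(1-K(z))^{-1}$ has a simple pole at $z_0$ with a residue of
rank one.
\item If $T\in\Scal_1$ and $Q$ has rank at most $M$, then $\det(1-T-\sigma Q)$ is
a polynomial in $\sigma$ of degree at most $M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The pole is simple by the last fact above, and the residue has its range
in $\ker(1-K(z_0))$. Let $P$ be the orthogonal projection onto this kernel.
Then $1-K(z)=(1-K_1(z))(1-P+(z-z_0)P)$ with $K_1(z)\in\Scal_1$ holomorphic.
Taking determinants shows that $P$ has rank one.
(ii) If $1-T$ is invertible, factor it out. The general case follows by
continuity.
\end{proof}

We call an interaction $\Phi^0$ \textit{rational} if
\[
\Phi^0_k(x,y)=\pi\langle B^{k-1}b_x|a_y\rangle,
\]
where $B$ is a $J\times J$ matrix with $\rho(B)<1$ and $a,b:F\to\C^J$ are bounded
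and measurable. Inner products are linear in the first variable. Let $H_n^0$
be the energy formed from $q$ and $\Phi^0$. The next lemma is essentially
contained in \cite[Sec.~5]{HR07}.

\begin{Lemma}\label{lem-base}
For rational $\Phi^0$ there is a measurable family $(\Mcal_x)_{x\in F}$ of trace
class operators on a separable Hilbert space $\Hcal$ such that the products
$\Mcal_x:=\Mcal_{x_1}\cdots\Mcal_{x_n}$, $x\in F^n$, satisfy
\[
\trace\Mcal_x=\frac{e^{H^0_n(x)}}{\det(1-B^n)},\qquad
\|\Mcal_x\|_1\le C\,e^{\re H_n^0(x)},
\]
with $C$ independent of $n$ and $x$. For the interactions $t\Phi^0$, $t\in\C$, the
operators are holomorphic in $t$ and $C$ is locally uniform in $t$.
\end{Lemma}

\begin{proof}
After a change of basis we have $\|B\|<1$. Let $\Hcal$ be the space of entire
functions on $\C^J$ that are square integrable against $e^{-\pi\|v\|^2}dv$. By
\cite[Thm.~4.6]{HR07}, for $\|T\|<1$ the operator
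$(\Ccal_{a,b,T}f)(v):=e^{\pi\langle v|a\rangle}f(Tv+b)$ on $\Hcal$ has trace and
trace norm
\[
\frac{e^{\pi\langle(1-T)^{-1}b|a\rangle}}{\det(1-T)}
\quad\text{and}\quad
\frac{\exp\big(\frac\pi2\|a\|^2+\frac\pi2\|(1-TT^*)^{-1/2}(Ta+b)\|^2\big)}{\det(1-|T|)}.
\]
Put $\Mcal_x:=e^{q(x)}\Ccal_{a_x,b_x,B}$ for $x\in F$. For $x\in F^n$, induction
gives
\[
\Mcal_x=\exp\Big(\sum_iq(x_i)+\sum_{i<j}\Phi^0_{j-i}(x_i,x_j)\Big)\,
\Ccal_{a(x),b(x),B^n},
\]
where $a(x)=\sum_j(B^*)^{j-1}a_{x_j}$ and $b(x)=\sum_iB^{n-i}b_{x_i}$ are bounded
uniformly in $n$ and $x$. The terms of $H^0_n(x)$ missing from the exponent add
up to
\[
\sum_{l\ge1}\sum_{i,j=1}^n\Phi^0_{ln+j-i}(x_i,x_j)
=\pi\langle(1-B^n)^{-1}b(x)|a(x)\rangle,
\]
which is uniformly bounded as well. Both formulae follow. For $t\Phi^0$ replace
$b_x$ by $tb_x$. The resulting operators are locally bounded in trace norm and
weakly holomorphic, hence holomorphic in $\Scal_1$.
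\end{proof}

For $\Phi^0=0$ we may take $J=0$, $\Hcal=\C$ and $\Mcal_x=e^{q(x)}$.

Let $\Ical_0$ be the space of Ising type kernels and $\Ical$ its closure in the
supremum norm. If $F$ is compact, $\Ical$ contains all continuous kernels. We
call $\Phi$ \textit{finitely meromorphic} in $|w|<R$ if $\sum_k\Phi_kw^k$ extends
to a meromorphic $\Ical$-valued function on this disc whose principal parts
have all their coefficients in $\Ical_0$.

\begin{Lemma}\label{lem-split}
Let $\Phi$ be finitely meromorphic in $|w|<R$, let $1/R<\theta<1$ and $\eta>0$.
Then $\Phi=\Phi^0+\Psi$, where $\Phi^0$ is rational and
$\sum_k\|\Psi_k\|\theta^{-k}<\eta$. One can arrange that $\rho(B)\le1/R_0$, where
$R_0$ is the radius of convergence of $\sum_k\Phi_kw^k$. If $\Phi_k=d(k)r$ with
$r\in\Ical_0$, one can take $\Phi^0_k=d^0(k)r$.
\end{Lemma}

\begin{proof}
The generating function is bounded on the unit disc, so all its poles satisfy
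$|w|>1$. Subtract the principal parts at the finitely many poles in
$|w|\le1/\theta$. The Taylor coefficients $\Psi'_k\in\Ical$ of the remainder
satisfy $\sum_k\|\Psi'_k\|\theta^{-k}<\infty$. Approximate them in this norm, to
within $\eta$, by a finitely supported sequence in $\Ical_0$, and subtract that
too. Altogether we have removed finitely many terms $c(k)s(x)t(y)$, where
$c(k)=k^l\lambda^k$ with $1/\lambda$ a pole, or $c(k)=\delta_{kl}$. Each such $c(k)$
is a matrix coefficient of the $(k-1)$-st power of a Jordan block with
eigenvalue $\lambda$ or $0$. Let $B$ be the direct sum of these blocks. For the
last claim apply the construction to the scalar sequence $d$.
\end{proof}

\section{Meromorphic Continuation}\label{sec-cont}

Let $\Phi=\Phi^0+\Psi$ with $\Phi^0$ rational. Suppose that $0<\theta<1$ and
$\eta,m>0$ satisfy
\begin{equation}\label{standing}
\sum_k\|\Psi_k\|\theta^{-k}<\eta,\qquad
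e^{\eta n}\int_{F^n}|\A(x)|\,\|\Mcal_x\|_1\,d\nu^n\le Cm^n\quad(n\ge1).
\end{equation}
The first inequality gives $|H_n-H_n^0|\le\eta n$. By Lemma~\ref{lem-base} it
therefore implies the second whenever $m>e^{2\eta}\mu$. For small $z$ define
\[
\Delta(z):=\exp\Big(-\sum_{n=1}^\infty\frac{z^n}{n}\,\frac{Z_n}{\det(1-B^n)}\Big).
\]
If $\lambda_1,\ldots,\lambda_J$ are the eigenvalues of $B$, then expanding
$\det(1-B^n)=\prod_i(1-\lambda_i^n)$ yields
\begin{equation}\label{zeta-delta}
\frac1{\zeta(z)}=\prod_{\alpha\in\{0,1\}^J}\Delta(\lambda^\alpha z)^{(-1)^{|\alpha|}}.
\end{equation}

We expand the contribution of $\Psi$ in diagrams. An \textit{arc} is a pair of
integers $i<j$. It has length $j-i$ and covers the edges $\{l,l+1\}$ with
$i\le l<j$. A \textit{diagram} $\Gamma$ assigns multiplicities
$\Gamma_{ij}\in\{0,1,2,\ldots\}$ to the arcs. The \textit{load} of an edge is the
number of arcs covering it, counted with multiplicity. We use finite diagrams
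\textit{on $[1,n]$}, all of whose arcs have both ends in $\{1,\ldots,n\}$, and
\textit{$n$-periodic} diagrams, which are invariant under translation by $n$
and have finitely many arcs starting at each site. In both cases we put, for
$x\in F^n$,
\[
\omega(\Gamma,x):=\prod_{i=1}^n\prod_{j>i}
\frac{\Psi_{j-i}(x_i,x_j)^{\Gamma_{ij}}}{\Gamma_{ij}!},\qquad
|\Gamma|:=\sum_{i=1}^n\sum_{j>i}(j-i)\,\Gamma_{ij}.
\]
Then $|\Gamma|$ is the sum of the loads of the $n-1$ edges of $[1,n]$,
respectively of the $n$ edges of one period. Since
$\sum_\Gamma|\omega(\Gamma,x)|\theta^{-|\Gamma|}\le e^{\eta n}$, both kinds of
diagrams satisfy
\begin{equation}\label{tail}
\sum_{|\Gamma|\ge L}|\omega(\Gamma,x)|\le\theta^Le^{\eta n}\qquad(L\in\R).
\end{equation}
The sum of $\omega(\Gamma,x)$ over all $n$-periodic diagrams is
$e^{H_n(x)-H^0_n(x)}$. Hence
\begin{equation}\label{expansion}
-\log\Delta(z)=\sum_{n\ge1}\frac{z^n}n\sum_{\Gamma\ n\text{-periodic}}\wt(\Gamma),
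\end{equation}
where
$\wt(\Gamma):=\int_{F^n}\A(x)\A(x_n,x_1)\,\omega(\Gamma,x)\trace\Mcal_x\,d\nu^n$.
For small $z$ this series converges absolutely, even with absolute values and
trace norms under the integral. This justifies the rearrangements below.

The weight $\wt$ is translation invariant. Suppose that the diagrams of a
translation invariant class are cut, by a translation invariant rule, into $p$
consecutive blocks per period. Counting pairs of a diagram and a block shows
that, within this class,
\begin{equation}\label{cyclic}
\frac1n\sum_\Gamma\wt(\Gamma)
=\frac1p\sum_{\Gamma:\ \text{a block starts at site }1}\wt(\Gamma).
\end{equation}

Let $\phi_n(x)$ be the sum of $\omega(\Gamma,x)$ over the diagrams on $[1,n]$ that
cover all $n-1$ edges. In particular $\phi_1=1$. For $\A\equiv1$ we also define
\[
K(z):=\sum_{n\ge1}z^n\int_{F^n}\phi_n(x)\Mcal_x\,d\nu^n,\qquad
P_n:=\int_{F^n}\sum_{\Gamma\text{ on }[1,n]}\omega(\Gamma,x)\,\Mcal_x\,d\nu^n,
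\]
and $P_0:=1$.

\begin{Prop}\label{prop-first}
Assume \eqref{standing}. Then $\Delta$ extends holomorphically to
$|z|<1/(m\theta)$. The part $h(z)$ of \eqref{expansion} that comes from diagrams
covering all edges is holomorphic in this disc. If $\A\equiv1$, then so is
$K(z)\in\Scal_1$, and
\begin{equation}\label{first}
\Delta(z)=e^{-h(z)}\det(1-K(z)),\qquad
\sum_{n\ge0}z^nP_n=(1-K(z))^{-1},
\end{equation}
where the second identity holds for small $z$.
\end{Prop}

\begin{proof}
A periodic diagram covering all edges has $|\Gamma|\ge n$. So \eqref{tail} and
\eqref{standing} give the claim on $h$. Likewise
$|\phi_n|\le\theta^{n-1}e^{\eta n}$. Hence the $n$-th term of
\[
k(z;x_1,y):=\sum_{n\ge1}z^n\int_{F^{n-1}}\phi_n(x)\,\A(x)\A(x_n,y)\,\Mcal_x\,
d\nu(x_2)\cdots d\nu(x_n)
\]
has trace norm $O((m\theta|z|)^n)$, uniformly in $x_1,y\in F$. Thus $k$ is the
kernel of a Hilbert--Schmidt operator $\tilde K(z)$ on $L^2(F;\Hcal)$ which is
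holomorphic in $|z|<1/(m\theta)$.

Cut each remaining periodic diagram at its uncovered edges. By \eqref{cyclic},
the diagrams with $p$ blocks contribute $t_p(z)/p$ to \eqref{expansion}, where
\[
t_p(z):=\int_{F^p}\trace\big(k(z;y_1,y_2)\cdots k(z;y_p,y_1)\big)\,d\nu^p.
\]
The function $t_1$ is holomorphic in the disc, and $t_p=\trace\tilde K^p$ for
$p\ge2$. Therefore $\Delta=e^{-h-t_1}\det_2(1-\tilde K)$ near $0$, and the right
hand side is the desired extension. If $\A\equiv1$, then $k$ does not depend on
$y$, and $t_p=\trace K^p$ for all $p\ge1$. This gives the first identity in
\eqref{first}. The second follows by cutting the diagrams on $[1,n]$ at their
uncovered edges.
\end{proof}

\begin{Theorem}\label{thm-cont}
Let $1<R\le\infty$ and let $\Phi$ be finitely meromorphic in $|w|<R$. Then $\zeta$
has a meromorphic continuation to $|z|<R/\mu$. In particular this holds for
$\Phi_k=\beta d(k)r$, $\beta\in\C$, in each of the following cases:
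\begin{enumerate}
\item $D$ is meromorphic in $|w|<R$ and $r$ is of Ising type;
\item $D$ is holomorphic in $|w|<R$ and $r\in\Ical$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Given $1/R<\theta<1$ and $m>\mu$, choose $\eta>0$ with $e^{2\eta}\mu<m$ and split
$\Phi$ by Lemma~\ref{lem-split}. Then \eqref{standing} holds. Since
$|\lambda^\alpha|\le1$, Proposition~\ref{prop-first} and \eqref{zeta-delta}
continue $\zeta$ to $|z|<1/(m\theta)$. Let $\theta\to1/R$ and $m\to\mu$.
\end{proof}

\begin{Corollary}\label{cor-op}
Let $T$ be a bounded operator on a Banach space $X$ with $\rho(T)<1$ and
essential spectral radius $\rho_{\rm ess}(T)$.
\begin{enumerate}
\item Let $v\in X$, $\ell\in X^*$, and $\Phi_k=\ell(T^{k-1}v)\,r$ with $r$ of Ising
type. Then $\zeta$ is meromorphic in $|z|<1/(\rho_{\rm ess}(T)\mu)$. If $T$ is
compact, this is all of $\C$.
\item Let $X$ be a separable Hilbert space, $T$ compact, and $a,b:F\to X$ bounded
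and measurable. If $\Phi_k(x,y)=\langle T^{k-1}b_y|a_x\rangle$, then $\zeta$ is
meromorphic on $\C$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The function $(1-wT)^{-1}$ is meromorphic in $|w|<1/\rho_{\rm ess}(T)$, with
principal parts of finite rank. This gives (i). In (ii) absorb $e^{\Phi_1}$ into
$\A$. The remaining generating function is the image of $w^2T(1-wT)^{-1}$ under
the bounded map $S\mapsto\langle Sb_y|a_x\rangle$. This map sends finite rank
operators to $\Ical_0$, and hence compact operators to $\Ical$.
\end{proof}

Part (ii) concerns the interactions of \cite[Thm.~5.3]{HR07}. For Schatten
class operators that theorem also admits some unbounded $a,b$, which we do not
consider.

\section{A Determinant Formula for Vector Chains}\label{sec-formula}

From now on we consider \textit{vector chains}. This means that $F$ is a compact
subset of the closed unit ball of a real Hilbert space $\Ecal$, has at least two
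points, and spans a dense subspace. Moreover $\nu$ is a Borel probability
measure with support $F$, $\A\equiv1$, $q=0$, and $r(x,y)=x\cdot y$. By
compactness $r\in\Ical$, and $r$ is of Ising type exactly when $M:=\dim\Ecal$ is
finite. The Ising chain is the case $M=1$; the Potts and $M$-vector models are
also included. At a fixed temperature a bounded real potential can be absorbed
into $\nu$. With $x^\top$ denoting the functional $y\mapsto x\cdot y$, we set
\[
\bar x:=\int_Fx\,d\nu,\qquad \Sigma:=\int_Fxx^\top d\nu-\bar x\bar x^\top.
\]
The covariance $\Sigma$ is a non-zero positive trace class operator. It has
finite rank if and only if $M<\infty$.

Let $\ell^1_\theta$ be the space of sequences with
$\|u\|_\theta:=\sum_k|u(k)|\theta^{-k}<\infty$, and write $U(w):=\sum_ku(k)w^k$.
Fix $d^0$ such that $d^0(k)r$ is rational. To
$\xi=(t,u)\in\C\times\ell^1_\theta$ we associate $\Phi_k^0=t\,d^0(k)r$ and
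$\Psi_k=u(k)r$, and we denote the corresponding function $\Delta$ by
$\Delta_\xi$.

\begin{Prop}\label{prop-second}
Suppose that \eqref{standing} holds uniformly for $\xi$ near $\xi_*$. Suppose
further that $m=\kappa\mu_*$ with
\[
\kappa>1,\qquad\kappa\theta<\gamma<1/\kappa,
\]
and that the only zero of $\Delta_{\xi_*}$ in $|z|\le1/(\gamma\mu_*)$ is a simple
zero at $1/\mu_*$. Then for $\xi$ near $\xi_*$ the function $\Delta_\xi$ has a
unique zero $1/\mu(\xi)$ in this disc, which is simple and holomorphic in $\xi$.
Put
\[
\Omega:=\{w\in\C:\ \kappa<|w|<1/(\gamma\theta)\}.
\]
There are an open set $\Wcal\supset\{\xi_*\}\times\Omega$ and a holomorphic
function $\Theta(\xi,w,\sigma)$ on $\Wcal\times\C$ with the following properties.
\begin{enumerate}
\item $\Delta_\xi(w/\mu(\xi))=\Theta(\xi,w,U(w))$ for $(\xi,w)\in\Wcal$ with
$|w|<1/\gamma$.
\item If $M<\infty$, then $\Theta$ is a polynomial in $\sigma$ of degree at most
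$M$.
\item Two admissible choices of $(\theta,\gamma)$ give the same $\Theta$ where both
are defined.
\item If $J=0$ and $\xi_*=0$, then $\Theta(0,w,\sigma)=(1-w)\det(1-\sigma\Sigma)$.
\end{enumerate}
\end{Prop}

Note that $\Omega$ reaches beyond $|w|=1/\theta$, where $U$ need not be defined.

\begin{proof}
All estimates below are uniform for $\xi$ near $\xi_*$, so all the series are
holomorphic in $\xi$. The claim on $\mu(\xi)$ follows from Rouch\'e's theorem and
the implicit function theorem.

\textit{Step 1: Knots and links.}
Call an edge \textit{light} if its load is at most one. A periodic diagram
without light edges has $|\Gamma|\ge2n$. By \eqref{tail}, these diagrams
contribute to \eqref{expansion} a function $h_2(z)$ which is holomorphic for
$m|z|\theta^2<1$.

Now consider a periodic diagram with a light edge. Call an arc a
\textit{bridge} if it covers a light edge. Its \textit{span} is the possibly
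empty set of sites lying between the first and the last light edge that it
covers. No other arc covers these two edges. So any other arc with an end in
the span lies inside the span, and distinct bridges have disjoint spans,
separated by at least one site. The light edges divide the sites outside the
spans into intervals, which we call \textit{knots}. All inner edges of a knot
have load at least two. Two consecutive knots are joined by a \textit{link},
which is either an uncovered edge or a bridge with its span. A bridge ends in
the knot following its span, since otherwise it would cover a further light
edge. In the same way it starts in the preceding knot. Every other arc lies
within one knot or one span.

A knot with sites $1,\ldots,n$ has \textit{type} $(a,b)$ if the incoming bridge
ends at site $a$ and the outgoing bridge starts at site $n+1-b$. We put $a=0$ or
$b=0$ if the respective bridge is absent. The two bridges cover the first
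$(a-1)^+$ and the last $(b-1)^+$ inner edges. Let $\phi_{n,a,b}(x)$ be the sum of
$\omega(\Gamma,x)$ over the diagrams on $[1,n]$ which, together with these bridges,
give every inner edge a load of at least two. Such diagrams have
$|\Gamma|\ge2n-2-a-b$, so
\begin{equation}\label{knot-est}
|\phi_{n,a,b}|\le\theta^{2n-2-a-b}e^{\eta n}.
\end{equation}
A bridge from a knot of type $(\cdot,b)$ to a knot of type $(a,\cdot)$ whose span
has $n$ sites is of length $a+b+n-1$. Conversely, take any periodic sequence of
knots and matching links, with arbitrary diagrams on the spans. Gluing gives a
periodic diagram, and its decomposition is the sequence we started from.

\textit{Step 2: The determinant.}
We define block matrices on
$\Hcal\oplus\bigoplus_{a\ge1}(\Hcal\otimes\Ecal_\C)$, where the first summand has
index $0$. Put
\[
N_{ab}:=\sum_{n\ge\max(a,b,1)}z^n\int_{F^n}\phi_{n,a,b}(x)\,
\Mcal_x\otimes x_a\,x_{n+1-b}^\top\,d\nu^n,
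\]
omitting $x_a$ if $a=0$ and $x_{n+1-b}^\top$ if $b=0$. Put $G_{00}:=1$ and, for
$a,b\ge1$,
\[
G_{b0}:=0,\qquad G_{0a}:=0,\qquad
G_{ba}:=\sum_{n\ge0}z^n\,u(a+b+n-1)\,P_n\otimes1.
\]
In a product $NGN$ the vectors attached to the two ends of a bridge are paired
and give its factor $r$. Take a knot together with the following link as a
block. Step~1 and \eqref{cyclic} show that the diagrams with $p$ knots per period
contribute $\frac1p\trace(NG)^p$ to \eqref{expansion}.

For $m|z|\theta^2<1$, the bounds \eqref{standing} and \eqref{knot-est} and the
inequality $\max(a,b)\ge(a+b)/2$ give, locally uniformly in $z$,
\begin{equation}\label{N-est}
\|N_{ab}\|_1\le C\theta^{-a-b}\sum_{n\ge\max(a,b)}(m|z|\theta^2)^n
\le C'(m|z|)^{(a+b)/2}.
\end{equation}
Let $G'$ be any block matrix with $\|G'_{ba}\|\le C\tau_0^{a+b}$, where
$m|z|\tau_0^2<1$. Choose $\tau>\tau_0$ with $m|z|\tau^2<1$. Then
$(\tau^{a+b}N_{ab})$ is of trace class and $(\tau^{-a-b}G'_{ba})$ is bounded. We
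define $\det(1-NG')$ using the product of these two operators. The traces of
the powers of this product do not depend on $\tau$, so neither does the
determinant.

Since $\|P_n\|\le Cm^n$, we have $\|G_{ba}\|\le C\theta^{a+b}$ for
$|z|<1/(m\theta)$. Thus
\begin{equation}\label{second}
\Delta_\xi(z)=e^{-h_2(z)}\det(1-NG)
\end{equation}
holds near $0$, and by the identity theorem in this whole disc.

\textit{Step 3: The singular part of $G$.}
By \eqref{first} and Lemma~\ref{lem-det}(i) there is an operator $\Pi$ of rank one
such that $(1-K(z))^{-1}-\Pi/(1-\mu(\xi)z)$ is holomorphic on
$|z|\le1/(\gamma\mu_*)$. Hence
\[
T_n:=P_n-\mu(\xi)^n\Pi
=\frac1{2\pi i}\oint_{|z|=1/(\gamma\mu_*)}(1-K(z))^{-1}\frac{dz}{z^{n+1}}.
\]
This shows that $\|T_n\|\le C(\gamma\mu_*)^n$, and that $T_n$ and $\Pi=1-T_0$ are
holomorphic in $\xi$. With $w=\mu(\xi)z$ we obtain, for $0<|w|<1/\gamma$,
\begin{equation}\label{G-split}
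G=G^0+U(w)\,Q.
\end{equation}
Here $G^0_{00}=1$, all other entries of $G^0$ and $Q$ with an index $0$ vanish, and
for $a,b\ge1$
\begin{align*}
Q_{ba}&=w^{1-a-b}\,\Pi\otimes1,\\
G^0_{ba}&=\sum_{n\ge0}z^nu(a+b+n-1)\,T_n\otimes1
-\Big(\sum_{l<a+b-1}u(l)w^l\Big)Q_{ba}.
\end{align*}
Let $\Wcal$ consist of the pairs $(\xi,w)$ with $\xi$ near $\xi_*$ for which
$z=w/\mu(\xi)$ satisfies
\[
\gamma\mu_*\theta|z|<1,\qquad m|z|\theta^2<1,\qquad m|z|<|w|^2.
\]
Since $\kappa\theta<\gamma$, this set contains $\{\xi_*\}\times\Omega$. On $\Wcal$
the series in $G^0_{ba}$ converges and is $O(\theta^{a+b})$. With
$\tau_0:=\max(\theta,1/|w|)$ we have $\theta^l|w|^{l-L}\le\tau_0^L$ for
$0\le l\le L$. Therefore $G^0_{ba}$ and $Q_{ba}$ are $O(\tau_0^{a+b})$, locally
uniformly on $\Wcal$, and $m|z|\tau_0^2<1$. So
\[
\Theta(\xi,w,\sigma):=e^{-h_2(z)}\det\big(1-N(G^0+\sigma Q)\big)
\]
is holomorphic on $\Wcal\times\C$. Property (i) follows from \eqref{second} and
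\eqref{G-split}. Since $\Pi$ and the matrix $(w^{1-a-b})$ have rank one, $Q$ has
rank at most $M$, and Lemma~\ref{lem-det}(ii) gives (ii). None of $\mu(\xi)$,
$h_2$, $N$, $G^0$, $Q$ depends on $\theta$ or $\gamma$, which proves (iii).

\textit{Step 4: The free chain.}
In (iv) we have $\Hcal=\C$, $P_n=\Pi=\mu(0)=1$ and $h_2=0$. The only non-zero entry
of $G^0$ is $G^0_{00}$. Only knots without inner arcs contribute, so the non-zero
entries of $N$ are among
\begin{gather*}
N_{00}=w,\qquad N_{01}=w\bar x^\top,\qquad N_{10}=w\bar x,\\
N_{11}=w(\Sigma+\bar x\bar x^\top),\qquad N_{nn}=w^n\bar x\bar x^\top\quad(n\ge2).
\end{gather*}
Factor $Q_{ba}=w^{1-b}\cdot w^{-a}$ and use $\det(1-XY)=\det(1-YX)$. As
$\sum_{n\ge1}w^{1-n}=w/(w-1)$, we get
\[
\Theta(0,w,\sigma)=\det\begin{pmatrix}1-w&-\sigma w\,\bar x^\top\\
-\bar x&1-\sigma\Sigma-\frac{\sigma w}{w-1}\,\bar x\bar x^\top\end{pmatrix}.
\]
The Schur complement of the entry $1-w$ is $1-\sigma\Sigma$.
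\end{proof}

\section{The Exact Radius}\label{sec-exact}

For real interactions the hypothesis on the zero of $\Delta$ is a statement of
Perron--Frobenius type, classical for finite $F$. We include a proof for
general $F$. It uses a random bond representation similar to that of
\cite{Be87}.

\begin{Lemma}\label{lem-gap}
Let $\nu(F)=1$, $\A\equiv1$ and $q=0$. If the $\Phi_k$ are real and $\|\Phi_k\|$ decays
exponentially, then $Z_n=\mu^n(1+O(\gamma_0^n))$ for some $\gamma_0<1$.
\end{Lemma}

\begin{proof}
Adding $\|\Phi_k\|$ to each $\Phi_k$ multiplies $Z_n$ and $\mu^n$ by the same factor.
So assume $\Phi_k\ge0$. Apply Proposition~\ref{prop-first} with $J=0$, $\Psi=\Phi$,
some $\theta<1$ such that $\sum_k\|\Phi_k\|\theta^{-k}<\infty$, and large $\eta$ and
$m$. Near $0$ we get $1/\zeta=e^{-h}(1-K)$, where $K(z)=z+\cdots$ has non-negative
coefficients.

Fix $x\in F^n$ and normalize the weights $\omega(\Gamma,x)$, for either kind of
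diagram, to a probability. The $\Gamma_{ij}$ with $1\le i\le n$ become independent
Poisson variables with means at most $\|\Phi_{j-i}\|$. We claim that the
probability that all edges are covered is at most $C\gamma_1^n$, with $C$ and
$\gamma_1<1$ independent of $x$.

Let $n>L$ and mark the edges $\{iL,iL+1\}$ for
$1\le i\le n_L:=\lfloor(n-1)/L\rfloor$. These edges and their translates by
multiples of $n$ are at least $L$ apart. Call a marked edge \textit{free} if no
arc of length at most $L$ covers it. These $n_L$ events are independent, and each
has probability at least $p:=\exp(-\sum_kk\|\Phi_k\|)$. By Chernoff's bound, fewer
than $pn_L/2$ of them occur with probability at most $e^{-pn_L/8}$. An arc of
length $k>L$ covers at most $2k/L$ of the marked edges and their translates. So
if at least $pn_L/2$ edges are free and all are covered, the arcs longer than $L$
contribute at least $pLn_L/4\ge p(n-L)/4$ to $|\Gamma|$. By Markov's inequality
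this has probability at most
\[
\theta^{p(n-L)/4}\exp\Big(n\sum_{k>L}\|\Phi_k\|\theta^{-k}\Big).
\]
For large fixed $L$ this decays exponentially, which proves the claim.

For both kinds of diagrams the total weight is at most $e^{H_n(x)}$. So the
$n$-th coefficients of $h$ and $K$ are $O(\gamma_1^nZ_n)$, and both functions are
holomorphic in $|z|<1/(\gamma_1\mu)$. The series $\log\zeta$ has radius of
convergence $1/\mu$. Hence $1-K$ has no zero in $|z|<1/\mu$ and has a zero on the
boundary. It follows that $|K(z)|\le K(1/\mu)\le1$ on the closed disc. Since
$K'(0)>0$, the only zero there is $1/\mu$, and it is simple because
$K'(1/\mu)>0$. Thus $(1-\mu z)\zeta(z)$ is holomorphic and zero-free in a larger
disc. Taking its logarithm proves the lemma.
\end{proof}

Let $\zeta_\beta$ and $\mu_\beta$ belong to the vector chain with
$\Phi_k=\beta d(k)r$. If a function is meromorphic in $|w|<R$, we call a boundary
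point $w_0$ \textit{regular} if the function extends meromorphically to a
neighbourhood of $w_0$, and \textit{singular} otherwise. A singular point is
\textit{algebraic} if the function is given near it by a convergent Laurent
series in some $(w-w_0)^{1/l}$ with finite principal part.

\begin{Theorem}\label{thm-exact}
Consider a vector chain with $M<\infty$ and real $d$. Suppose that the radii of
convergence and of meromorphy of $D$ satisfy $1<R_0\le R<\infty$. For $\beta\in\R$
put $f_\beta(w):=\zeta_\beta(w/\mu_\beta)$, and let $|w_0|=R$.
\begin{enumerate}
\item If $w_0$ is regular for $D$, it is regular for every $f_\beta$.
\item If $w_0$ is singular for $D$, then
$X:=\{\beta\in\R: w_0\text{ is regular for }f_\beta\}$ has no accumulation point
in $\R$. If moreover $M=1$, or if $w_0$ is not algebraic for $D$, then $X=\{0\}$.
\end{enumerate}
Consequently the radius of meromorphy of $\zeta_\beta$ equals $R/\mu_\beta$ for all
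real $\beta$ outside a closed discrete set, and for all real $\beta\ne0$ if $M=1$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm-cont}, $f_\beta$ is meromorphic in $|w|<R$. The last assertion
follows from (ii), since $D$ has a singular point on $|w|=R$.

\textit{Step 1: A polynomial relation between $f_\beta$ and $D$.}
Fix $\beta_*\in\R$, possibly zero. Let $\mu_*:=\mu_{\beta_*}$ and take $\gamma_0$
from Lemma~\ref{lem-gap}. Choose $\gamma,\theta,\kappa,\eta$ in this order so that
\begin{gather*}
\max(\gamma_0,1/R_0)<\gamma<1,\qquad 1/R<\theta<\min\big(\gamma,1/(\gamma R)\big),\\
1<e^{2\eta}<\kappa<\min\big(\gamma/\theta,\ \gamma^{-1/4},\ \gamma R_0\big),
\end{gather*}
and put $m:=\kappa\mu_*$. By Lemma~\ref{lem-split} we can write $d=d^0+u$ with
$\rho(B)\le1/R_0$ and $\|\beta_*u\|_\theta<\eta$. Then $D-U$ is a rational function.
Put $\xi_\beta:=(\beta,\beta u)$ and $\xi_*:=\xi_{\beta_*}$.

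Since $m>e^{2\eta}\mu_*$, and since changing $t$ changes $H^0_n$ by
$O(n|t-\beta_*|)$, condition \eqref{standing} holds uniformly near $\xi_*$. At
$\xi_*$ we have $Z_n/\det(1-B^n)=\mu_*^n(1+O(\gamma_2^n))$ for some
$\gamma_2<\gamma$. So $\Delta_{\xi_*}(z)/(1-\mu_*z)$ is holomorphic and zero-free on
$|z|\le1/(\gamma\mu_*)$. Thus Proposition~\ref{prop-second} applies, and $\Omega$
contains the circle $|w|=R$.

For real $\beta$ near $\beta_*$ we have $\mu(\xi_\beta)=\mu_\beta$, because by
Lemma~\ref{lem-gap} the zero of $\Delta_{\xi_\beta}$ nearest to $0$ is
$1/\mu_\beta$. Now \eqref{zeta-delta}, Proposition~\ref{prop-second}(i) and the
identity theorem give, in an annulus with outer radius $R$,
\begin{equation}\label{relation}
\frac1{f_\beta(w)}=Y_\beta(w)\,g(\beta,w),\qquad
g(\beta,w):=\Theta(\xi_\beta,w,\beta U(w)).
\end{equation}
Here $Y_\beta\not\equiv0$ is the product of the factors with $\alpha\neq0$ in
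\eqref{zeta-delta}. It is meromorphic for $|w|<\mu_\beta R_0/(m\theta)$. For $\beta$
near $\beta_*$ this radius exceeds $1/(\gamma\theta)>R$. Since $\Theta$ is a
polynomial in $\sigma$, \eqref{relation} proves (i).

\textit{Step 2: The relation is not trivial.}
We claim that
\begin{equation}\label{nondeg}
\partial_\sigma\Theta(\xi_*,w,\beta_*U(w))\not\equiv0
\qquad\text{on }\kappa<|w|<1/\gamma.
\end{equation}
Suppose not. Let $\partial_j$ be the derivative at $\xi_*$ in the direction
$(0,\delta_j)$, and put $\varphi(\xi,w):=\Delta_\xi(w/\mu(\xi))$. By
Proposition~\ref{prop-second}(i) and our assumption,
\[
\partial_j\varphi=\partial_j\Theta+w^j\partial_\sigma\Theta=\partial_j\Theta
\]
on the circle $|w|=\gamma^{-2/3}$, the derivatives of $\Theta$ being evaluated at
$(\xi_*,w,\beta_*U(w))$. Since $\kappa<\gamma^{-1/4}$,
Proposition~\ref{prop-second} also applies with $(\gamma^{1/2},\gamma^{1/4})$ in
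place of $(\theta,\gamma)$. The new annulus $\kappa<|w|<\gamma^{-3/4}$ contains our
circle, and $\Theta$ is unchanged. The norm of $\delta_j$ in $\ell^1_{\sqrt\gamma}$
is $\gamma^{-j/2}$. So Cauchy's estimate gives
$|\partial_j\varphi|\le C\gamma^{-j/2}$ on the circle, with $C$ independent of $j$.

The function $\varphi/(1-w)$ is holomorphic and zero-free near
$\{\xi_*\}\times\{|w|\le\gamma^{-2/3}\}$. Hence $\partial_j\varphi/\varphi$ is
holomorphic on this closed disc, and its Taylor coefficients satisfy
\begin{equation}\label{cnj}
|c_{n,j}|\le C\gamma^{2n/3-j/2}.
\end{equation}
Let $\langle\cdot\rangle_n$ be the expectation for the probability measure
$Z_n^{-1}e^{H_n}d\nu^n$ at $\beta_*$. The definition of $\Delta$ gives
\[
c_{n,j}=-\frac{Z_n\mu_*^{-n}}{\det(1-B^n)}
\Big(\langle x_1\cdot x_{1+j}\rangle_n-\partial_j\log\mu\Big),
\]
and the fraction tends to $1$. We use \eqref{cnj} twice: with $j$ fixed and
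$n\to\infty$, and with $n=j$, where $x_{1+j}=x_1$. This yields
\begin{equation}\label{limits}
\partial_j\log\mu=\lim_{n\to\infty}\langle x_1\cdot x_{1+j}\rangle_n,\qquad
\lim_{j\to\infty}\big(\langle\|x_1\|^2\rangle_j-\partial_j\log\mu\big)=0.
\end{equation}
Changing two spins changes $H_n$ by at most $c_0:=8|\beta_*|\sum_k|d(k)|$. So for
$n>j$ the joint law of $x_1$ and $x_{1+j}$ dominates $e^{-c_0}\nu\otimes\nu$. By
translation invariance,
\[
\langle\|x_1\|^2\rangle_n-\langle x_1\cdot x_{1+j}\rangle_n
=\tfrac12\langle\|x_1-x_{1+j}\|^2\rangle_n\ge e^{-c_0}\trace\Sigma>0.
\]
The first formula in \eqref{limits} now gives
$\partial_j\log\mu\le\liminf_n\langle\|x_1\|^2\rangle_n-e^{-c_0}\trace\Sigma$ for
every $j$. This contradicts the second formula, and \eqref{nondeg} is proved.

\textit{Step 3: Proof of} (ii).
Clearly $0\in X$, as $f_0(w)=1/(1-w)$. Suppose that $0\ne\beta_*\in X$. By
\eqref{relation} and \eqref{nondeg}, $U$ satisfies a polynomial equation of degree
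between $1$ and $M$ whose coefficients are meromorphic near $w_0$. If $M=1$, this
makes $w_0$ regular for $D$, a contradiction. In general, the Newton--Puiseux
theorem shows that $w_0$ is algebraic for $D$.

It remains to show that $X$ has no accumulation point when $w_0$ is algebraic.
Let $\beta_*\in\R$ be arbitrary. For $\beta$ near $\beta_*$, the function
$g(\beta,\cdot)$ is a Laurent series in $(w-w_0)^{1/l}$ with finite principal part
and with coefficients holomorphic in $\beta$. By \eqref{relation}, a real $\beta$
near $\beta_*$ lies in $X$ exactly when the coefficients of all non-integral powers
of $w-w_0$ vanish. So if $X$ accumulates at $\beta_*$, these coefficients vanish
identically, and $X$ contains a neighbourhood of $\beta_*$. The set of accumulation
points of $X$ is therefore open and closed. For $\beta_*=0$, the function
$\partial_\beta g(0,w)$ differs from $\partial_\sigma\Theta(0,w,0)\,U(w)$ by a
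function holomorphic on $\Omega$. By \eqref{nondeg} it contains a non-integral
power. Thus $0$ is not an accumulation point, and hence there is none.
\end{proof}

We do not know whether $X\neq\{0\}$ actually occurs for some $M\ge2$.

\section{Meromorphy in the Whole Plane}\label{sec-class}

We now allow $M=\infty$ and any complex $d\in\ell^1$. The following lemma is a
variant of a theorem of Rothstein \cite{Ro50}. The method of proof is known as
well, see for instance \cite{At09}.

\begin{Lemma}\label{lem-roth}
Let $c_n(\beta)$ be entire functions such that on each compact set
$|c_n|\le C^{n+1}$ for some $C$. If $\sum_nc_n(\beta)z^n$ is meromorphic on $\C$ for
all $\beta$ in a real interval $I$ of positive length, then it is so for all
$\beta\in\C$.
\end{Lemma}

\begin{proof}
Let $\varrho_i$ be the radius of the largest disc about $0$ in which the series is
meromorphic with at most $i$ poles. Hadamard's theorem \cite{Had92} states that
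\[
\limsup_{n\to\infty}\big|\det(c_{n+i+j})_{0\le i,j<p}\big|^{1/n}
=(\varrho_0\cdots\varrho_{p-1})^{-1}.
\]
Put $v_{n,p}:=\frac1{np}\log|\det(c_{n+i+j})_{0\le i,j<p}|$ and
$v:=\limsup_p\limsup_nv_{n,p}$. Then the series is meromorphic on $\C$ exactly when
$v(\beta)=-\infty$. We may assume that $I$ is compact. Given $\beta\notin I$, take
an open disc $V$ containing $\beta$ and $I$, and let $\chi$ be the harmonic measure
of $V\setminus I$ at $\beta$. The $v_{n,p}$ are subharmonic or identically
$-\infty$, and $v_{n,p}\le\log C+O_p(1/n)$ on $\overline V$. Hence
$v_{n,p}(\beta)\le\int v_{n,p}\,d\chi$, and two applications of Fatou's lemma give
$v(\beta)\le\int v\,d\chi$. The integral is $-\infty$ because $\chi(I)>0$.
\end{proof}

\begin{Theorem}\label{thm-class}
For a vector chain with $d\in\ell^1$ the following are equivalent.
\begin{enumerate}
\item $\zeta_\beta$ is meromorphic on $\C$ for all $\beta\in\C$.
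\item $\zeta_\beta$ is meromorphic on $\C$ for all $\beta$ in some real interval of
positive length.
\item Either $D$ is entire, or $D$ is meromorphic on $\C$ and $M<\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Theorem~\ref{thm-cont} shows that (iii) implies (i), and (i) trivially implies
(ii). Assume (ii). Apply Lemma~\ref{lem-roth} to the Taylor coefficients of
$(\zeta_\beta-\zeta_0)/\beta$, which satisfy the required bound by Cauchy's
estimate. We obtain (i), and also that $\partial_\beta\zeta_\beta|_{\beta=0}$ is
meromorphic on $\C$.

\textit{Step 1: $D$ is meromorphic.}
At $\beta=0$ the spins $x_1$ and $x_{1+k}$ are independent unless $n$ divides $k$.
With $s(n):=\sum_{l\ge1}d(ln)$ this gives
\[
\partial_\beta\log\zeta_\beta(z)\big|_{\beta=0}
=\|\bar x\|^2D(1)\,\frac z{1-z}+(\trace\Sigma)\,S(z),\qquad
S(z):=\sum_{n\ge1}s(n)z^n.
\]
So $S$ is meromorphic on $\C$. Since $s(n)\to0$, it has no pole in the closed unit
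disc, and $s(n)=O(\lambda^n)$ for some $\lambda<1$. With the M\"obius function
$\mob$ we have
\[
\sum_{l\mid j!}\mob(l)\,s(ln)=\sum_{\gcd(k,j!)=1}d(kn).
\]
Letting $j\to\infty$ gives $d(n)=\sum_l\mob(l)s(ln)$. Each function
$S_l(w):=\sum_ns(ln)w^n$ is meromorphic on $\C$, because
$S_l(w^l)=\frac1l\sum_{\epsilon^l=1}S(\epsilon w)$. The coefficients of
$D-\sum_{l<L}\mob(l)S_l$ are $O(\lambda^{Ln})$. As $L$ is arbitrary, $D$ is
meromorphic on $\C$.

\textit{Step 2: A pole of $D$ forces $M<\infty$.}
Let $w_0$ be a pole of least modulus $R_0$. Since $d\in\ell^1$, we have $R_0>1$.
Apply Proposition~\ref{prop-second} with $J=0$, $\xi_*=0$, $\mu_*=1$ and
\[
\theta=R_0^{-2/3},\qquad\gamma=R_0^{-1/2},\qquad1<\kappa=m=e^\eta<R_0^{1/6}.
\]
Then $d\in\ell^1_\theta$ and $w_0\in\Omega$. Put $\xi_\beta:=(0,\beta d)$. For small
$\beta$ the identity theorem gives
\[
g(\beta,w):=\Theta(\xi_\beta,w,\beta D(w))=1/\zeta_\beta\big(w/\mu(\xi_\beta)\big)
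\]
in a fixed punctured neighbourhood of $w_0$. So $g(\beta,\cdot)$ has at most a pole
at $w_0$. Some integer $l$ bounds the order of this pole for uncountably many
$\beta$. The Laurent coefficients are holomorphic in $\beta$, so $l$ bounds the
order for all small $\beta$.

Write $\Theta(\xi_\beta,w,\sigma)=\sum_{i,p}\Theta_{i,p}(w)\beta^i\sigma^p$. The
coefficient of $\beta^n$ in $g$ is $\sum_{p\le n}\Theta_{n-p,p}D^p$, and it has a
pole of order at most $l$ at $w_0$. If $\Theta_{0,n}(w_0)\neq0$, the term with $p=n$
dominates the others, and the order is at least $n$. Hence $\Theta_{0,n}(w_0)=0$ for
$n>l$. By Proposition~\ref{prop-second}(iv), $\det(1-\sigma\Sigma)$ is a polynomial
in $\sigma$. Thus $\Sigma$ has finite rank and $M<\infty$.
\end{proof}

\begin{Example}
Let $0<\lambda_1<\lambda<1$.
\begin{enumerate}
\item For $d(k)=\sum_{j\ge3}2^{-j}(\log j)^{-k}$ the function $D$ is meromorphic on
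$\C$, with poles at the points $\log j$. So $\zeta$ is meromorphic on $\C$ for every
Ising type kernel and all $\A$, $q$, $\beta$. If $d(k)=\langle T^{k-1}v|v'\rangle$ with
$T$ compact, then each $1/\log j$ is an eigenvalue of $T$, and $T$ lies in no
Schatten class. Thus \cite{HR07} does not apply, and \cite{Ha90} gives only
$|z|<(\log3)/\mu$.

\item Let $d(k)=\lambda^k+\lambda_1^kk^{-\alpha}$ with $\alpha>0$. Then $R_0=1/\lambda$
and $R=1/\lambda_1$. For the Ising chain in any real external field and for every
real $\beta\ne0$, the radius of meromorphy of $\zeta_\beta$ is exactly
$1/(\lambda_1\mu_\beta)$.

\item Let $d(k)=\lambda^k$ if $k$ is a power of $2$, and $d(k)=0$ otherwise. The circle
$|w|=1/\lambda$ is a natural boundary of $D$, so all its points are singular and
none is algebraic. For the Ising, Potts and $M$-vector chains and every real
$\beta\ne0$, the circle $|z|=1/(\lambda\mu_\beta)$ is therefore a natural boundary of
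$\zeta_\beta$.

\item Let $d(k)=\lambda^k$ and $r(x,y)=e^{xy-1}$ on $[0,1]$ with Lebesgue measure. The
embedding $x\mapsto(x^j/\sqrt{e\,j!})_{j\ge0}$ into $\ell^2$ turns this into a vector
chain with $M=\infty$. For a dense set of real $\beta$, the function $\zeta_\beta$ is
not meromorphic on $\C$. So the Ising type hypothesis in
Theorem~\ref{thm-cont}(i) cannot be dropped, even for entire kernels.
\qed
\end{enumerate}
\end{Example}

\end{document}
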